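\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Property G and coherent compressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a taut Seifert surface for a null-homologous knot $K$ in a closed $3$--manifold $Y$, and let $\widehat F$ be its extension to the zero surgery. We show that $K$ has infinite order in $\pi_1(Y)$ if $\widehat F$ compresses along a disk whose intersections with the dual knot all have the same sign, however many there are. When $b_1(Y)=0$, the same conclusion holds if the zero surgery contains a non-separating surface of genus less than $g(K)$ which meets the dual knot at most five times. These are partial results toward the conjecture that null-homotopic knots have Property G.
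\end{abstract}

\section{Introduction}

The zero surgery on a null-homologous knot $K\subset Y$ closes up each Seifert surface $F$ to a surface $\widehat F$. If $F$ is as simple as possible, one hopes that $\widehat F$ is too. This is true in $S^3$ and false in general, and it is expected to fail only when $K$ is homotopically nontrivial in $Y$. We will verify this expectation for several of the ways in which $\widehat F$ can be simplified.

We begin with notation. Manifolds are compact and oriented, and $Y$ is closed and connected. We write $\nu(\cdot)$ for a tubular neighborhood, $M$ for the exterior of $K$, and $\lambda\subset\partial M$ for the null-homologous longitude. Let $Z=Y_0(K)$ be the zero surgery, and let $K^*\subset Z$ be the dual knot, so that $M$ is also the exterior of $K^*$. Throughout the paper, \emph{$K$ is nontrivial and $M$ is irreducible}.

\begin{defn}[\cite{NiG}]
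A \emph{Seifert-like surface} is a properly embedded oriented surface $F\subset M$, possibly with closed components, such that $\partial F=\lambda$. A surface is \emph{taut} if it realizes the Thurston norm of its homology class, no nonempty union of its components is null-homologous, and no component other than a sphere is homologous to a sphere.

The knot $K$ has \emph{Property G1} if $\widehat F$ is taut whenever $F$ is. It has \emph{Property G2} if $M$ fibers in the class $[F]$ whenever $Z$ fibers in the class $[\widehat F]$. It has \emph{Property G} if it has both.
\end{defn}

Gabai \cite{G3} established Property G for knots in $S^3$. Ni \cite{NiG} obtained it from an upper bound on the smooth genus of $K$ in a negative definite blow-up of $Y\times[0,1]$. He also stated the following conjecture, whose two halves go back to Gabai and to Boileau \cite[Problem~1.80]{Kirby}.

\begin{conj}\label{conj:main}
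If $K$ is null-homotopic in $Y$, then $K$ has Property G.
\end{conj}

After work of Hom and Lidman \cite{HL}, Ni \cite{NiR} showed that the zero surgery on a null-homotopic knot contains no non-separating sphere, and deduced the conjecture for knots of genus one.

The most direct way for Property G1 to fail is for $\widehat F$ to be compressible. We always take compressing disks to be transverse to $K^*$, with boundary disjoint from $K^*$.

\begin{defn}
A compressing disk $D\subset Z$ for $\widehat F$ is \emph{coherent} if all points of $D\cap K^*$ have the same sign.
\end{defn}

\begin{thm}\label{thm:coherent}
Let $F$ be a taut Seifert-like surface for $K$. Suppose that $\widehat F$ has a compressing disk which is coherent, or which meets $K^*$ in at most two points. Then $K$ has infinite order in $\pi_1(Y)$.
\end{thm}

The coherent disk may meet $K^*$ any number of times, and it need not be minimal in any sense. Our second theorem does not assume that $\widehat F$ is compressible.

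\begin{thm}\label{thm:five}
Suppose that $b_1(Y)=0$, and that $Z$ contains a connected non-separating surface of genus less than $g(K)$ which meets $K^*$ in at most five points. Then $K$ has infinite order in $\pi_1(Y)$.
\end{thm}

When $b_1(Y)=0$, define the \emph{wrapping number} of $K^*$ to be the least number of points in which $K^*$ meets a connected non-separating surface of minimal genus in $Z$; compare \cite{BT}. It is odd, and it equals $1$ exactly when $K$ has Property G1.

\begin{cor}\label{cor:wrap}
If $b_1(Y)=0$ and $K$ is null-homotopic, then the wrapping number of $K^*$ is either $1$ or at least $7$.
\end{cor}

\begin{rem}
These results fall short of Conjecture~\ref{conj:main}. They say nothing about Property G2. For Property G1, the case left open is that in which every simpler surface meets $K^*$ at least seven times (when $b_1(Y)=0$), and $\widehat F$ has no compressing disk of the kinds in Theorem~\ref{thm:coherent}.
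\end{rem}

Coherent disks are central to the arguments of Gabai \cite{G3} and Scharlemann \cite{Sch}, and to their extensions by Baker and Taylor \cite{BT}. There one intersects the disk with an \emph{embedded} surface in $Y$ and finds a Scharlemann cycle. A null-homotopy is singular, so this step is not available. Lackenby \cite{L1} used null-homotopies in sutured manifold theory, for classes that have zero intersection with the surgery core.

The new step here is to reverse the orientation of the disk and attach it to $F$, which produces a branched surface in $Y$ containing $K$. If this branched surface compresses, we compress it and start again with a fresh copy of $F$. Tautness of $F$ forces the process to stop in time. The remaining ingredients are adapted from earlier work. Minimal singular planar surfaces are used as in Agol \cite{Agol} and Lackenby \cite{L2}. The count of corners follows the principle behind persistent branched surfaces, as in Delman and Roberts \cite{DR}. The tubing arguments are in the spirit of \cite{CGLS}.

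Section~\ref{sect:prelim} collects background material. Section~\ref{sect:order} gives a criterion for the components of a link to have infinite order. Theorem~\ref{thm:coherent} is proved in Section~\ref{sect:disks}, and Theorem~\ref{thm:five} in Section~\ref{sect:five}.

\section{Preliminaries}\label{sect:prelim}

\subsection{The Thurston norm}

For a surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi(S_i)\}$ over its components $S_i$. The Thurston norm is homogeneous \cite{Th}, and it can be computed with singular surfaces \cite[Corollary~6.18]{G1}. We use these facts in the following form.

\begin{thm}\label{thm:norm}
Let $F\subset M$ be taut and let $k\ge1$. If a map $(G,\partial G)\to(M,\partial M)$ of an oriented surface represents $k[F]$, then $\chi_-(G)\ge k\chi_-(F)$.
\end{thm}

Our standing assumptions have some immediate consequences. The torus $\partial M$ is incompressible. Every compressible torus in $M$ is null-homologous. A taut Seifert-like surface is incompressible and has no sphere or disk components.

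\subsection{The loop theorem}

In the Loop Theorem, the embedded disk can be taken to lie in the image of the singular disk, outside a given neighborhood of the singular set \cite[Theorem~4.10]{He}. This gives the following control on its boundary.

\begin{thm}\label{thm:loop}
Let $R$ be a surface in the boundary of a $3$--manifold $X$, and let $\Gamma\subset R$ be a union of disjoint simple closed curves. Suppose that a loop which is essential in $R$ and null-homotopic in $X$ crosses $\Gamma$ at most $k$ times. Then $R$ has a compressing disk whose boundary crosses $\Gamma$ at most $k$ times.
\end{thm}

\subsection{Polygons}\label{subsect:polygons}

Let $X$ be a $3$--manifold whose boundary consists of incompressible tori. Let $T\subset X$ be a properly embedded oriented surface which meets every boundary torus, and whose boundary curves are essential in $\partial X$. Let $X_T$ be $X$ cut open along $T$.

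The boundary of $X_T$ consists of two copies $T^+,T^-$ of $T$, coming from its positive and negative sides, together with the annuli into which $\partial T$ cuts $\partial X$. Call such an annulus \emph{positive} if its boundary lies in $T^+$, \emph{negative} if its boundary lies in $T^-$, and \emph{vertical} otherwise. The non-vertical annuli are those between oppositely oriented curves of $\partial T$. Each torus contains equally many positive and negative annuli.

\begin{defn}
A \emph{polygon} is a map of a disk to $X_T$ whose boundary consists alternately of $k\ge1$ spanning arcs of the annuli, called \emph{corners}, and $k$ paths in $T^+\cup T^-$, called \emph{edges}. We require that no edge be homotopic in $T$, relative to its endpoints, into $\partial T$.
\end{defn}

\begin{lem}\label{lem:polygon}
\textup{(1)} A polygon has an even number of vertical corners. If it has none, then its corners are all positive or all negative.

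\textup{(2)} Let $R$ be the union of $T^+$ with some positive annuli, or of $T^-$ with some negative annuli. If the boundary of a polygon lies in $R$, then it is essential in $R$. In particular, $R$ is compressible in $X_T$.
\end{lem}
\begin{proof}
The boundary of a polygon passes between $T^+$ and $T^-$ exactly at its vertical corners, which gives (1).

For (2), the cores of the annuli are essential in $X$, hence in $R$. Their lifts to the universal cover of a component of $R$ are disjoint lines, dual to a tree. The condition on edges says that a lift of the boundary of the polygon never crosses the same line twice in succession. It therefore determines a nontrivial path in the tree without backtracking, and it cannot close up. The last assertion follows from the Loop Theorem.
\end{proof}

\section{A criterion for infinite order}\label{sect:order}

\begin{prop}\label{prop:weights}
Let $L\subset Y$ be a link whose exterior $X$ has incompressible boundary. Let $T\subset X$ be an incompressible surface as in Subsection~\ref{subsect:polygons}, none of whose boundary curves is a meridian. Suppose that each annulus $A$ is given a weight $\theta(A)\in[0,1]$, so that
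\begin{enumerate}
\item[\textup{(a)}] on each boundary torus the weights add up to at least $2$;
\item[\textup{(b)}] for each polygon, the sum of $1-\theta$ over its corners is at least $2$.
\end{enumerate}
Then every component of $L$ has infinite order in $\pi_1(Y)$.
\end{prop}
\begin{proof}
Let $P$ be a connected planar surface with boundary components $c_0,\dots,c_m$. Call a map $f\colon(P,\partial P)\to(X,\partial X)$ \emph{admissible} if the homology class of $f(c_0)$ in its torus is not a multiple of the meridian, while $f(c_1),\dots,f(c_m)$ are nonzero multiples of meridians.

Suppose that some component of $L$ has finite order. A null-homotopy of one of its powers, made transverse to $L$, gives an admissible map. Choose an admissible map with $m$ minimal. Since $\partial X$ is incompressible, $m\ge1$.

\medskip\noindent{\bf Claim.} No essential embedded arc $e\subset P$ has image homotopic into $\partial X$ relative to its endpoints.

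\smallskip
Otherwise, homotope $f(e)$ into $\partial X$ and cut $P$ along $e$. Below, a new boundary curve that is trivial in its torus is capped off with a disk.

If $e$ joins two different boundary components, they are replaced by one curve representing their sum. The result is admissible and has smaller $m$.

If $e$ joins $c_i$ to itself, we get two planar surfaces $P_1,P_2$, each with fewer boundary components than $P$. Their new boundary curves $\gamma_1,\gamma_2$ have sum $f(c_i)$ in the homology of the torus. When $i=0$, some $\gamma_j$ is not a multiple of the meridian, and $P_j$ is admissible. When $i\ne0$, let $P_2$ be the piece containing $c_0$. If $\gamma_1$ is not a multiple of the meridian, then $P_1$ is admissible. If it is, then so is $\gamma_2$, and $P_2$ is admissible. Each case contradicts minimality, and the claim follows.

\medskip
Project each torus to a circle by collapsing the curves parallel to $\partial T$. Homotope $f$ so that each $c_i$ either covers this circle or misses $\partial T$. The second possibility occurs only for $c_0$. Make $f$ transverse to $T$.

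Since $T$ is $\pi_1$--injective, a circle of $f^{-1}(T)$ bounding a disk in $P$ can be removed by redefining $f$ on that disk. We may thus assume there are no such circles. The claim still holds, as it used only the minimality of $m$.

No arc $e$ of $f^{-1}(T)$ has image homotopic in $T$ into $\partial T$. Indeed, by the claim such an arc would be parallel in $P$ to an arc $e'\subset\partial P$. Then $f(e')$ would be homotopic in $X$, relative to its endpoints, to a path in one curve of $\partial T$. Because the torus is $\pi_1$--injective, the homotopy could be taken in the torus. This is impossible, since $f(e')$ projects to a nonconstant monotone path in the circle.

Now cut $P$ along $f^{-1}(T)$. Each piece $Q$ maps to $X_T$, and each piece which is a disk is a polygon. For any piece, call the arcs of $Q\cap\partial P$ its corners. There are twice as many corners in total as arcs of $f^{-1}(T)$, so
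\[
\chi(P)=\sum_Q\Big(\chi(Q)-\frac12\sum_{\text{corners of }Q}(1-\theta)\Big)-\frac12\sum_{\text{all corners}}\theta .
\]
Each term of the first sum is nonpositive: by (b) if $Q$ is a disk, and because $\chi(Q)\le0$ otherwise. Each of $c_1,\dots,c_m$ crosses every annulus on its torus, so by (a) the total weight of all corners is at least $2m$. Hence $\chi(P)\le-m$. But $\chi(P)=1-m$, a contradiction.
\end{proof}

\begin{cor}\label{cor:mixed}
Let $L\subset Y$ be a link whose exterior $X$ has incompressible boundary, and let $T$ be as in Subsection~\ref{subsect:polygons}, with no meridional boundary curves. Let $R^+$ be the union of $T^+$ with all positive annuli, and define $R^-$ similarly. Suppose that every torus contains a positive annulus, and that $R^+$ and $R^-$ are incompressible in $X_T$. Then every component of $L$ has infinite order in $\pi_1(Y)$.
\end{cor}
\begin{proof}
A compressing disk for $T$ would compress $R^+$ or $R^-$, so $T$ is incompressible. Give weight $0$ to the vertical annuli and weight $1$ to the others. Then (a) holds. By Lemma~\ref{lem:polygon}, every polygon has at least two vertical corners, so (b) holds.
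\end{proof}

\section{Compressing disks}\label{sect:disks}

In this section $F$ is a taut Seifert-like surface and $D$ is a compressing disk for $\widehat F$. Put $J=\partial D$ and $P=D\cap M$. After reversing the orientation of $F$ if necessary, $P$ leaves $F$ on the positive side.

The curve $J$ is essential and non-peripheral in $F$. Since $F$ is $\pi_1$--injective, $J$ has infinite order in $\pi_1(M)$. In particular, $D$ meets $K^*$.

Let $X$ be the exterior of the link $K\cup J\subset Y$. Its boundary is incompressible. Indeed, a compressing disk for $\partial\nu(J)$ would either give a non-separating sphere in $M$ or show that $J$ has finite order in $\pi_1(M)$.

\subsection{Adding a copy of $F$}

\begin{defn}
A \emph{wing} is an embedded oriented surface $S\subset M$ with the following properties.
\begin{itemize}
\item $S\cap F=J$ is a component of $\partial S$, and $S$ leaves $F$ on the positive side.
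\item The other components of $\partial S$ lie in $\partial M$ and are parallel to $\lambda$.
\item No component of $S$ is a sphere or a compressible torus.
\end{itemize}
A boundary curve on $\partial M$ is called \emph{positive} or \emph{negative} according to whether its orientation agrees with that of $\partial F$.
\end{defn}

With either orientation, $P$ is a wing. Since $J$ and $\lambda$ are essential in $M$, a wing has no disk components, so $\chi_-(S)=-\chi(S)$. A wing has a homology class in $H_2(M,\partial M\cup J)$.

\begin{lem}\label{lem:step}
Suppose that $K$ has finite order in $\pi_1(Y)$. Let $S$ be a wing such that either
\begin{enumerate}
\item[\textup{(i)}] $S$ meets $\partial M$, and all its curves there are negative; or
\item[\textup{(ii)}] $S$ is a pair of pants with one positive and one negative curve.
\end{enumerate}
Then there is a wing $S'$ with
\[
[S']=[S]+[F],\qquad \chi_-(S')\le\chi_-(S)+\chi_-(F)-2 .
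\]
On $\partial M$, it has one fewer positive curve and one fewer negative curve than $S\cup F$.
\end{lem}
\begin{proof}
Let $T=(F\cup S)\cap X$. On $\partial M$ there is exactly one positive annulus and one negative annulus.

On $\partial\nu(J)$ the surface $T$ has three parallel longitudes, two from $F$ and one from $S$. The annulus on the negative side of $F$ is negative. Of the two annuli on the positive side of $F$, one is positive and the other is vertical.

By Corollary~\ref{cor:mixed}, one of $R^+,R^-$ is compressible in $X_T$. Call it $R$. It contains one annulus from each torus.

We check that the compression takes place on a component of negative Euler characteristic. Every component of $T$ has $\chi\le0$, so the same is true of $R$. An annular component of $R$ has core parallel to $J$ or $\lambda$, and is incompressible. It remains to consider a torus component $R_0$.

The annulus of $R$ on $\partial M$ is attached to a component of $T$ with $\chi<0$. In case (i) this is the component containing $\partial F$, and in case (ii) it is the pair of pants. So $R_0$ does not contain this annulus. If $R_0$ contains the annulus on $\partial\nu(J)$, then the rest of $R_0$ is an annulus of $T$ with both ends on $\partial\nu(J)$, and $R_0$ is parallel to a component of $F$. Otherwise $R_0$ is a component of $F$ or of $S$. In all cases $R_0$ is incompressible.

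Push $R$ into $X_T$, keeping its boundary in the vertical annuli, and orient it compatibly with $T$. It has exactly one boundary curve on $\partial\nu(J)$, and this curve lies on the positive side of $F$. Extend it across $\nu(J)$ to $J$. The resulting surface $R'$ meets $F$ only in $J$. It is obtained from parallel copies of $F$ and $S$ by an oriented sum along $J$ and by joining one positive and one negative curve along $\partial M$. Hence
\[
[R']=[S]+[F],\qquad -\chi(R')=\chi_-(S)+\chi_-(F).
\]

Compress $R'$ along the given disk, which is disjoint from $F$. No sphere appears, since the compressed component is not a torus. No disk appears, since $J$ and $\lambda$ are essential. So $\chi_-$ decreases by $2$. Discarding compressible tori, which are null-homologous, we obtain $S'$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:coherent}}

\begin{proof}[Proof of Theorem~\ref{thm:coherent}]
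Suppose that $K$ has finite order. The map
\[
H_2(M,\partial M)\to H_2(M,\partial M\cup J)
\]
is injective, so classes of surfaces with boundary on $\partial M$ can be computed in the second group.

\medskip\noindent{\bf Case 1.} $D$ is coherent.

Let $s=|D\cap K^*|\ge1$, and orient $P$ so that its $s$ curves on $\partial M$ are positive. Then $\chi_-(P)=s-1$.

Start with $S_0=-P$ and apply Lemma~\ref{lem:step}(i) repeatedly. We obtain wings $S_0,S_1,\dots,S_s$, where $S_i$ has exactly $s-i$ curves on $\partial M$, all negative. The last one satisfies
\[
[S_s]=s[F]-[P],\qquad \chi_-(S_s)\le (s-1)+s\big(\chi_-(F)-2\big).
\]
Glue $S_s$ to $P$ along $J$. This gives a singular surface $G$ in $(M,\partial M)$ representing $s[F]$. It has no sphere or disk components, so
\[
\chi_-(G)=\chi_-(S_s)+\chi_-(P)\le s\chi_-(F)-2 .
\]
This contradicts Theorem~\ref{thm:norm}.

\medskip\noindent{\bf Case 2.} $D$ meets $K^*$ in two points of opposite sign.

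Now $P$ is a pair of pants. Apply Lemma~\ref{lem:step}(ii) to $P$ and to $-P$. We obtain wings $S_\pm$ with
\[
[S_\pm]=[F]\pm[P],\qquad \chi_-(S_\pm)\le\chi_-(F)-1 .
\]
Gluing them along $J$ gives a singular surface representing $2[F]$ with $\chi_-\le2\chi_-(F)-2$. Again this contradicts Theorem~\ref{thm:norm}.
\end{proof}

\section{Surfaces meeting the dual knot at most five times}\label{sect:five}

In this section $b_1(Y)=0$, and $g=g(K)\ge1$. Then $H_2(Z)\cong\mathbb Z$, and every connected non-separating surface in $Z$ represents a generator. A minimal genus Seifert surface is taut.

Assume the hypothesis of Theorem~\ref{thm:five}. Among the connected non-separating surfaces of genus less than $g$, choose $\Sigma$ to minimize first $n=|\Sigma\cap K^*|$ and then the genus. The number $n$ is odd, and $n\ne1$ by the definition of $g$. So $n\in\{3,5\}$.

Let $T=\Sigma\cap M$. It is incompressible in $M$. Otherwise a compression of $\Sigma$ would have a non-separating component which improves on $\Sigma$ in genus or in intersection number, and is no worse in the other.

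We use the terminology of Subsection~\ref{subsect:polygons} with $X=M$. There are one or two positive annuli, and equally many negative ones. We treat the positive side; the negative side is symmetric.

\subsection{Tubing along an arc}

A positive annulus $A$ surrounds an arc $\alpha$ of $K^*$ with both ends on the positive side of $\Sigma$. Put $R_A=T^+\cup A$. Let $W_A\subset Z$ be a collar on the positive side of $\Sigma$, together with a $1$--handle whose core runs along $\alpha$. Write $\partial W_A=\Sigma\sqcup\Sigma_A$.

The surface $\Sigma_A\cap M$ is a parallel copy of $R_A$. So we may regard a compressing disk for $R_A$ in $M_T$ as a disk attached to $\Sigma_A$ outside $W_A$.

The surface $\Sigma_A$ is non-separating, has genus at most $g$, and meets $K^*$ in $n-2$ points. By the choice of $n$, its genus is exactly $g$.

\begin{lem}\label{lem:tube}
Let $\Delta$ be a compressing disk for $R_A$. Then $n=5$, there is a second positive annulus $A'$, and $\partial\Delta$ bounds a disk $E\subset\Sigma_A$ meeting $K^*$ in two points. The sphere $E\cup\Delta$ bounds a submanifold $B\subset Z$ such that $B\cap W_A=E$, and the arc $\alpha'$ surrounded by $A'$ lies in $W_A\cup B$. Moreover,
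\[
\partial(W_A\cup B)=\Sigma\sqcup\widehat{F'}
\]
for a minimal genus Seifert surface $F'$.
\end{lem}
\begin{proof}
Compress $\Sigma_A$ along $\Delta$. The result has a non-separating component. Any such component meets $K^*$ in fewer than $n$ points, so it has genus at least $g$. It follows that there are two components: one is non-separating of genus $g$, and the other is a separating sphere $E\cup\Delta$.

Since $\partial\Delta$ is essential in $R_A$, the disk $E$ meets $K^*$. Since the sphere separates, the number of intersection points is even. It is at most $n-2$, so $n=5$ and the number is $2$. The component of genus $g$ then meets $K^*$ once, so it has the form $\widehat{F'}$.

Let $B$ be the side of the sphere which does not contain the interior of $W_A$. The intersection $K^*\cap B$ is a single arc with both ends on $E$. Extending it through the collar gives an arc $\alpha'\ne\alpha$ with both ends on the positive side of $\Sigma$.
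\end{proof}

\begin{lem}\label{lem:twice}
If $R_A$ has a compressing disk whose boundary crosses the core of $A$ exactly twice, then $K$ has infinite order in $\pi_1(Y)$.
\end{lem}
\begin{proof}
Use the notation of Lemma~\ref{lem:tube}. Let $C$ be the cocore of the $1$--handle of $W_A$. It meets $K^*$ once, and $\partial C$ is non-separating in $\Sigma_A$.

The curve $\partial C$ meets $E$ in one arc, which divides $E$ into two disks. One of them, say $E_1$, contains at most one point of $K^*$. Then $D=C\cup E_1$ is a disk which meets $\widehat{F'}$ exactly in $\partial D$. The curve $\partial D$ is obtained by sliding $\partial C$ off $E$, so it is non-separating in $\widehat{F'}$. Thus $D$ is a compressing disk for $\widehat{F'}$ meeting $K^*$ at most twice, and Theorem~\ref{thm:coherent} applies.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:five}}

\begin{lem}\label{lem:side}
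Suppose that $K$ has finite order in $\pi_1(Y)$. Then the positive annuli can be given weights in $[0,1]$ with sum $1$, so that condition \textup{(b)} of Proposition~\ref{prop:weights} holds for all polygons whose corners are positive.
\end{lem}
\begin{proof}
{\bf Case 1.} $R_A$ is incompressible for some positive annulus $A$.

Give $A$ weight $1$, and give the other positive annulus $A'$, if there is one, weight $0$. By Lemma~\ref{lem:polygon}(2), a polygon with only positive corners has a corner on $A'$. We must show that it has at least two.

Suppose it has exactly one. The rest of its boundary is a path $\gamma\subset R_A$ joining the two components of $\partial A'$, and $\gamma$ is homotopic in $M_T$ to a spanning arc of $A'$. Base both components of $\partial A'$ at one point, using $\gamma$. Suitably oriented, they define the same element of $\pi_1(M_T)$, hence the same element of $\pi_1(R_A)$. Two distinct boundary components of $R_A$ are therefore freely homotopic, so $R_A$ is an annulus. But $R_A$ has genus $g\ge1$.

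\medskip\noindent{\bf Case 2.} $R_A$ is compressible for every positive annulus $A$.

By Lemma~\ref{lem:tube}, there are two positive annuli $A_1,A_2$, surrounding arcs $\alpha_1,\alpha_2$. Give each of them weight $\frac12$. We must show that a polygon with only positive corners has at least four corners.

Suppose that one has at most three. By Lemma~\ref{lem:polygon}(2) and Theorem~\ref{thm:loop}, the surface $T^+\cup A_1\cup A_2$ has a compressing disk $\Delta$ whose boundary crosses the cores of the annuli at most three times. Isotope $\partial\Delta$ to meet each $A_i$ in $k_i$ spanning arcs, with $k_1+k_2\le3$. We may assume $k_1\ge k_2$. As $T$ is incompressible, $k_1>0$.

Suppose $k_2=0$. Then $\Delta$ compresses $R_{A_1}$. By Lemma~\ref{lem:tube}, $\partial\Delta$ separates $\Sigma_{A_1}$, so $k_1$ is even. Thus $k_1=2$, contrary to Lemma~\ref{lem:twice}.

Suppose $k_1=k_2=1$. The frontier of a regular neighborhood of $\Delta\cup A_2$ in $M_T$ is a disk whose boundary lies in $R_{A_1}$ and crosses $A_1$ twice. This boundary cuts off a pair of pants containing $\partial A_2$, and its other side has genus $g$. So it is essential, again contrary to Lemma~\ref{lem:twice}.

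Finally, suppose $k_1=2$ and $k_2=1$. Apply Lemma~\ref{lem:tube} to a compressing disk for $R_{A_2}$, and put $W=W_{A_2}\cup B$. Then $W$ contains $\alpha_1$ and $\alpha_2$. Taking $\nu(K^*)$ thin, we have $\partial\Delta\subset W\setminus\widehat{F'}$. The interior of $\Delta$ misses $\Sigma$, and $F'$ is incompressible in $M$. So we can modify $\Delta$ to miss $F'$, and $\partial\Delta$ is null-homotopic in $W$.

On the other hand, the cocore of the $1$--handle defines a class in $H^1(W_{A_2},\Sigma;\mathbb Z/2)$ taking the value $1$ on $\alpha_2$. Since $W_{A_2}\cap B$ is a disk disjoint from $\Sigma$, it extends to a class $\xi\in H^1(W,\Sigma;\mathbb Z/2)$. Relative to $\Sigma$, the loop $\partial\Delta$ runs once along $\alpha_2$ and twice along $\alpha_1$. Hence $\xi(\partial\Delta)=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Suppose that $K$ has finite order. Apply Lemma~\ref{lem:side} to the positive annuli and, by symmetry, to the negative annuli. Give the vertical annuli weight $0$. The weights add up to $2$.

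By Lemma~\ref{lem:polygon}(1), a polygon has at least two vertical corners, or only positive corners, or only negative corners. In each case condition (b) holds. Proposition~\ref{prop:weights}, applied to $L=K$, now shows that $K$ has infinite order, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wrap}]
If the wrapping number is at most $5$, then Theorem~\ref{thm:five} shows that the minimal genus of a connected non-separating surface in $Z$ is $g$. Capping off a minimal genus Seifert surface gives such a surface, and it meets $K^*$ once.
\end{proof}

\end{document}
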